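# Symbolic regression of the Drell–Yan structure function at the optimal statistical rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Symbolic regression (SR) has produced a short formula for the structure function of photon-mediated Drell–Yan production, but without control of its error. We determine the best accuracy that $N$ events allow and construct an SR procedure that attains it. For analytic input parton distributions, evolved at up to three loops, the procedure returns an elementary formula with $O(\ln N)$ fitted constants and mean squared error $O(\ln N/N)$. The formula is non-negative, even in rapidity and zero outside the physical region. Under a positivity assumption, no estimator has a better rate. With a cut on large momentum fractions, every linear smoother has worst-case error at least of order $\ln^2N/N$. At leading order with this cut, even SR that knows nothing about QCD beats that bound, and the optimal formula size at accuracy $\varepsilon$ is $\Theta(\ln(1/\varepsilon))$ nodes.

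## 1 Introduction

SR looks for a formula that is both short and accurate. At the LHC it is most useful for quantities that are otherwise available only as tables or event samples. These are also the cases in which its answer is hardest to check.

Morales-Alvarado et al. [1] applied PySR [2] to the Drell–Yan structure function (SF) $F(M,y)$. From $10^5$ events they obtained a 33-node formula with $R^2=0.9030$, against $0.8898$ for the underlying histogram. The same formula appears in the extended study [3]. It has no error bound and does not vanish in the unphysical region. These studies leave open how the accuracy and size of such a formula scale with the sample, and whether SR can do better than ordinary smoothing.

Related work gives fitted formulas for parton distribution functions (PDFs) [4] and transverse-momentum distributions [5], and semi-analytic evolved PDFs [6], all validated numerically. Unbinned PDF fits exploit the quadratic dependence of cross sections on the coefficients of a linear PDF model [7], as we also do. For SR in general, Ref. [8] bounds the generalisation gap of $S$-node trees by $\sqrt{S/N}$ times a sensitivity factor, and Ref. [9] proves posterior concentration for Bayesian trees. We know of no earlier error rate for the SF. We prove matching upper and lower bounds.

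Sect. 2 defines the search and bounds its error. Sect. 3 applies the bound to a known QED distribution. Sect. 4 constructs the formulas for the SF and proves their optimality. Sect. 5 concludes. Throughout, $c$ and $C$ denote positive constants that may change from line to line, and $N$ is large.

## 2 Symbolic regression

Let the events form a Poisson process of intensity $NF$ on a bounded domain $D$, with $0\le F\le F_{\max}$ and $F_{\max}\ge1$. Write $\|\cdot\|$ for the norm of $L^2(D)$. The *risk* of an estimator is $\mathbb E\|\widehat F-F\|^2$. For fixed $F$ it is proportional to the expected $1-R^2$. We use the loss

$$
\mathcal L(g)=\|g\|^2-\frac2N\sum_{\text{events}}g,\qquad \mathbb E\,\mathcal L(g)=\|g-F\|^2-\|F\|^2 . \tag{1}
$$

Up to a term independent of $g$, this is the fine-binning limit of the squared loss used in [1].

Let $\mathcal H$ be a family of formulas. We always discard those not bounded in modulus by $F_{\max}$ on $D$. We say that $\mathcal H$ has *local dimension* $V\ge1$ if, for every $r\ge4N^{-1/2}$, any ball of radius $18r$ contains at most $e^V$ members at mutual distances $\ge r$.

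The search is a multistage sieve in the manner of Le Cam and of Shrotriya and Neykov [10]. Put $r_j=2^{1-j}F_{\max}|D|^{1/2}$. Let $J$ be the last index with $Nr_J^2\ge23F_{\max}V$, or $0$ if there is none.

1. Before seeing the data, choose maximal $r_j$-separated subsets $\mathcal H_j\subset\mathcal H$ and any $g_0\in\mathcal H$.
2. For $j=1,\dots,J$, let $g_j$ minimise $\mathcal L$ among the members of $\mathcal H_j$ within distance $10r_j$ of $g_{j-1}$.

There are $O(\ln N)$ generations, each with at most $e^V$ candidates.

**Lemma 1.** Let $\epsilon=\inf_{g\in\mathcal H}\|g-F\|$. Then $\mathbb E\|g_J-F\|^2\le C(\epsilon^2+F_{\max}V/N)$, with $C$ absolute.

*Proof.* Suppose that $r_j>\epsilon$ and $\|g_{j-1}-F\|\le4r_{j-1}=8r_j$. Fix $g^*\in\mathcal H_j$ with $\|g^*-F\|\le2r_j$. Then $g^*$ is a candidate. All candidates lie within $18r_j$ of $F$, so they belong to a deterministic set of size at most $e^V$.

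Take $g$ in this set with $\|g-F\|>4r_j$. The difference $\mathcal L(g)-\mathcal L(g^*)$ has mean at least $12r_j^2$, variance at most $1600F_{\max}r_j^2/N$, and jumps at most $4F_{\max}/N$. By Bernstein's inequality it is non-positive with probability at most $\exp[-Nr_j^2/(23F_{\max})]$. Hence the bound $\|g_j-F\|\le4r_j$ first fails at generation $j$ with probability at most $\exp(V-4^{J-j}V)$.

After such a failure the final error is at most $8r_j+\sum_{i\ge j}10r_i\le28r_j$. Failures therefore contribute at most $784\,r_J^2\sum_{k\ge0}4^ke^{1-4^k}$ to the risk.

Otherwise the bound holds at the last $j\le J$ with $r_j>\epsilon$, where we take $j=0$ if there is none. The final error is then at most $14r_j\le14\max(2\epsilon,r_J)$. Finally, $r_J^2\le92F_{\max}V/N$. ∎

Counting the digits of the constants, as in description-length bounds [11], would cost a factor $\ln N$ in $V$. We avoid this by combining Dudley's sampling argument with Warren's theorem [12]. The theorem states that $m\ge p$ real polynomials of degree at most $d$ in $p$ variables realise at most $(4edm/p)^p$ strict sign patterns. Related covering bounds are given in [13].

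**Lemma 2.** Let $\Phi:\mathbb R^p\to L^2(D)$ be polynomial of degree at most $d$. An $r$-separated subset of its image in a ball of radius $40r$ has at most $(2d)^{Cp}$ elements, with $C$ absolute.

*Proof.* Translate and rescale so that the points $v_1,\dots,v_Y$ are 1-separated and have norm at most 40. The vectors $(v_i,1)$ and $(v_k,1)$ span a triangle of area at least $1/2$, so the sine of their angle is at least $1/1601$. A standard Gaussian linear functional on the span of these vectors therefore gives any two of them opposite signs with probability at least $\kappa=1/(1601\pi)$.

By a union bound, some choice of $m=p+\lceil2\kappa^{-1}\ln Y\rceil$ functionals gives $Y$ distinct strict sign patterns. Each functional of $(\Phi(\theta),1)$ is a polynomial in $\theta$ of degree at most $d$. For $\lambda=p^{-1}\ln Y$, Warren's theorem gives $\lambda\le\ln[8ed(1+\lambda/\kappa)]$. Thus $\lambda\le C\ln(2d)$. ∎

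In particular, a union of $Z$ such images has local dimension

$$
V=\ln Z+O(p\ln 2d). \tag{2}
$$

Now fix finitely many bounded input variables $v$. Let $\mathcal T_S$ be the set of trees with at most $S$ nodes and operations $+,\times$. Their leaves are variables, constants of modulus at most $e^S$, or $\exp(\omega v)$, $\cos(\omega v)$, $\sin(\omega v)$ with $|\omega|\le S$.

**Lemma 3.** For $S\ge\ln N$, the family $\mathcal T_S$ has local dimension $O(S\ln S)$.

*Proof.* Each leaf is bounded by $e^{CS}$, and the derivative of a tree with respect to a leaf is bounded by $e^{CS^2}$. Replace each transcendental leaf by its Taylor polynomial of degree $S^3$. This changes the leaf by at most $e^{-S^3}$, and the tree by at most $1/N\le r/4$.

An $r$-separated set in a ball of radius $18r$ thus becomes an $r/2$-separated set in a ball of radius $20r$. Each of the at most $C^S$ tree shapes is now a polynomial map of degree at most $S^4$ in at most $S$ constants. Apply Lemma 2 to each shape. ∎

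## 3 A benchmark from QED

The leading-order angular distribution of $e^+e^-\to\gamma^*\to\mu^+\mu^-$ is proportional to $1+\cos^2\theta$. It is represented by the seven-node tree $c_1+c_2\times\cos\theta\times\cos\theta$.

Consider all trees with at most $S\ge7$ nodes built from $+$, $\times$, $\cos\theta$ and real constants. They are exactly polynomial in their constants, so Eq. (2) gives $V=O(S\ln S)$. Lemma 1 with $\epsilon=0$ gives risk $O(S\ln S/N)$. For fixed $S$, this is the $1/N$ rate of a fit in which the form is known in advance, and no binning has to be chosen.

For the SF no exact tree is available, and the size must grow with $N$.

## 4 Proton structure functions

### Setting

As in [1], the hard process is $pp\to\gamma^*\to\mu^+\mu^-$ at leading order:

$$
\frac{d^2\sigma}{dM\,dy}=\frac{8\pi\alpha^2}{9sM}F,\qquad
F=\sum_{q=u,d,s,c}Q_q^2\big[f_q(\xi_1,\ell)f_{\bar q}(\xi_2,\ell)+f_{\bar q}(\xi_1,\ell)f_q(\xi_2,\ell)\big]. \tag{3}
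$$

Here $\xi_{1,2}=-\ln x_{1,2}=\ln(\sqrt s/M)\mp y$. With input scale $Q_0$ and $U=\ln(s/Q_0^2)$, the scale variable is $\ell=\ln(M^2/Q_0^2)=U-\xi_1-\xi_2$. We work on

$$
D=\{\xi_1,\xi_2\ge\xi_*,\ \ \xi_1+\xi_2\le U\},\qquad 0\le\xi_*<U/2 .
$$

The *full region* $\xi_*=0$ is the whole physical domain with $M\ge Q_0$. A *cut region* has $\xi_*>0$. Since $d\sigma=(4\pi\alpha^2/9s)F\,d\xi_1d\xi_2$, the events have intensity $NF$, with $N$ proportional to the expected event count. The norms defined by $d\xi_1d\xi_2$ and $dM\,dy$ are equivalent.

The unknown inputs are

$$
f_i(\xi,0)=\sum_{r=1}^R\xi^{b_{ir}}h_{ir}(\xi),\qquad \eta\le b_{ir}\le1/\eta, \tag{4}
$$

with $0<\eta<1$. Each $h_{ir}$ is real on $[0,U]$, and is holomorphic and bounded by $H$ in a fixed ellipse with foci $0$ and $U$. This covers sums of terms $x^a(1-x)^b$ times an analytic factor, such as the exponentials of polynomials in $\sqrt x$ used in CT10 [14].

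The inputs evolve by the DGLAP equations at LO, NLO or NNLO, with heavy-flavour thresholds allowed. A threshold at $Q_0$ is absorbed in the input. Let $\mathcal F$ be the class of the resulting functions $F$ that are non-negative on $D$. Constants may depend on $\mathcal F$ and $D$, and the estimators may use them.

We need two properties of the evolution operator $E(z,\ell)$, which multiplies the Mellin moments $\hat f(z)=\int_0^\infty e^{-z\xi}f\,d\xi$. The published splitting and matching kernels [15] consist of a diagonal $1/(1-x)_+$ term, a $\delta(1-x)$ term and a remainder. The remainder is built from harmonic polylogarithms and rational functions with poles at $x=0,\pm1$. In $|\arg\xi|\le\pi/3$ it is holomorphic, and grows at most like a power of $\ln\xi$ at zero and exponentially at infinity.

Rotating the $\xi$ contour shows that the moments of these kernels are holomorphic in

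$$
\Sigma=\{z:|\arg(z-z_0)|\le3\pi/4\}
$$

for some $z_0\ge2$. There the anomalous dimension is $-A(\ell)\ln z+O(1)$, where the cusp matrix $A$ is diagonal and positive. The matching matrices are $O(\ln|z|)$ and act only at fixed $\ell>0$. Grönwall's inequality gives, for $z\in\Sigma$,

$$
|E(z,\ell)|\le C|z|^{-c\ell}\quad(0\le\ell\le U),\qquad |E(z,\ell)|\le C|z|^C\quad(\ell\text{ complex}). \tag{5}
$$

The second bound refers to the analytic continuation to a fixed neighbourhood of each interval between thresholds.

The input variables of our formulas are $\xi_1$, $\xi_2$ and the step functions at the thresholds. At LO we add $t=\int_0^\ell(\alpha_s/4\pi)\,d\ell'$, which between thresholds is an affine function of $\ln\ln(M^2/\Lambda^2)$.

### Results

**Theorem 1 (formulas).** For each large $n$ there is an explicit elementary formula $G_n(\theta,b)$, quadratic in $O(n)$ coefficients $\theta$, with the number of nodes given in Table 1. For every $F\in\mathcal F$, some choice of $\theta$ and of the exponents $b$ gives

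$$
\sup_D|F-G_n|\le Ce^{-cn}.
$$

The bound survives rounding the exponents, or all the constants, to $O(n)$ digits.

**Theorem 2 (learning).** The search of Sect. 2 over the formulas $G_n$, with $n=\lceil C\ln N\rceil$, uses $N^{O(1)}$ loss evaluations and achieves

$$
\sup_{F\in\mathcal F}\mathbb E\|\widehat F-F\|^2\le C\,\frac{\ln N}{N}.
$$

A search over generic trees, which uses neither Eq. (3) nor the splitting functions, achieves the rates in the last column of Table 1. In all cases $\widehat F$ can be taken non-negative, even in $y$ and zero outside $D$.

| Evolution | Region | Nodes of $G_n$ | Risk with $G_n$ | Risk with generic trees |
|---|---|---|---|---|
| LO | cut | $n$ | $\ln N/N$ | $\ln N\,\ln\ln N/N$ |
| NLO, NNLO | cut | $n^2$ | $\ln N/N$ | $\ln^2N\,\ln\ln N/N$ |
| LO | full | $n^2$ | $\ln N/N$ | $\ln^3N/N$ |
| NLO, NNLO | full | $n^3$ | $\ln N/N$ | $\ln^4N/N$ |

*Table 1: Upper bounds, up to constant factors. For comparison, an optimally binned regular histogram of a smooth two-dimensional density has risk of order $N^{-1/2}$ [16].*

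The lower bounds require the class to contain one well-behaved proton. Define

$$
W=\tfrac49(f_u+f_{\bar u})-\tfrac19(f_d+f_{\bar d}).
$$

**Assumption P.** Some $F_0\in\mathcal F$ uses at most $R-1$ terms in Eq. (4) and has $W(\cdot,0)\not\equiv0$. On $D$, its PDFs $f_u,f_{\bar u},f_d,f_{\bar d}$ are at least $c\,\xi^B$ for some $B\ge1$, and $F_0$ is at least a fixed fraction of the sum of its $u$ and $d$ terms.

On a cut region these inequalities amount to strict positivity. At LO they hold on every region for any input with positive $h_{ir}$. Indeed, all LO kernels are non-negative for $x<1$, and $P_{qq}\ge4C_Fe^{-\xi}/\xi$, so $\xi^b$ evolves into at least $c\,\xi^{b+4C_Ft}$.

An estimator is *linear* if it equals $k_0+N^{-1}\sum_{\text{events}}K(\cdot\,;\text{event})$, with $k_0$ and $K$ independent of the data. This includes histograms and kernel, spline and Gaussian-process smoothers with preassigned settings, which may depend on $N$.

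**Theorem 3 (optimality).** Under Assumption P:

(a) Every estimator has worst-case risk at least $c\ln N/N$ on $\mathcal F$.

(b) On a cut region, every linear estimator has worst-case risk at least $c\ln^2N/N$.

(c) For any finite operator set, and constants with $O(\ln(1/\varepsilon))$ digits, some $F\in\mathcal F$ needs at least $c\ln(1/\varepsilon)$ nodes to reach $L^2$ error $\varepsilon$.

### Proof of Theorem 1

*Step 1: polynomial inputs.* Evolution at $\xi$ involves the input only on $[0,\xi]$. We may therefore extend any $h\in C^2[0,U]$ to a compactly supported function of comparable norm. Write

$$
\xi^bh=h(0)\xi^b+\xi^b\big(h-h(0)\big),
$$

and integrate the second term by parts twice. On $\operatorname{Re}z=z_0$ the moment is then at most $C\|h\|_{C^2}|z|^{-1-\eta}$. By Eq. (5) and Mellin inversion, the evolved function is bounded by $C\|h\|_{C^2}$. In particular, $\mathcal F$ is uniformly bounded.

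Replace each $h_{ir}$ by its Chebyshev truncation, written as $\sum_{k\le n}\theta_{irk}\xi^k$. Analyticity gives a $C^2$ error $Ce^{-cn}$, and $|\theta_{irk}|\le C^n$. The evolved PDFs change by at most $Ce^{-cn}$. The new input moments are

$$
\hat p_i(z)=\sum_{r,k}\theta_{irk}\,\Gamma(b_{ir}+k+1)\,z^{-b_{ir}-k-1}.
$$

Since $\Gamma(b+k+1)\le(n+b)^k\Gamma(b+1)$, we have $|\hat p(z)|\le C^n|z|^{-1-\eta}$ whenever $|z|\ge cn$.

*Step 2: a finite sum of powers.* Contour quadrature is standard in PDF evolution [17]. We use a hyperbolic contour of the type analysed in [18], scaled with $n$:

$$
z(\tau)=z_0+n\,[1+\sin(i\tau-\pi/8)].
$$

With step $\vartheta$ and $z_j=z(j\vartheta)$, define

$$
\varphi(\xi,\ell)=\frac{\vartheta}{2\pi i}\sum_{|j|\vartheta\le T}z'(j\vartheta)\,e^{z_j\xi}\,E(z_j,\ell)\,\hat p(z_j). \tag{6}
$$

Opposite indices give complex conjugate terms, so $\varphi$ is real.

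For real $\tau$ and $|\tau'|\le\pi/16$, put $\beta=\pi/8+\tau'$. Then

$$
z(\tau+i\tau')-z_0=n\,(1-\sin\beta\cosh\tau+i\cos\beta\sinh\tau).
$$

This number has modulus $n(\cosh\tau-\sin\beta)$, and its argument is at most $3\pi/4$ in absolute value. Hence the strip maps into $\Sigma$, with $|z|\ge cn\cosh\tau$ and $|z'|\le n\cosh\tau$. The decay $|z|^{-1-\eta}$ allows us to move the inversion contour to the hyperbola. Throughout the strip, the integrand is at most

$$
C^n(\cosh\tau)^{-\eta}\exp(-cn\xi\cosh\tau). \tag{7}
$$

Suppose a function is analytic and decaying in a strip of half-width $d$, with absolute integrals at most $I$ along horizontal lines. The infinite trapezoidal rule then has error at most $2I/(e^{2\pi d/\vartheta}-1)$ [19, Theorem 5.1]. Here $I\le C^n$, so a sufficiently small $\vartheta=c/n$ gives error at most $e^{-n}$.

By Eq. (7), truncation costs at most $e^{-n}$ for some $T=O(n)$. If $\xi\ge\xi_*>0$, then $T=O(1)$ suffices. Thus Eq. (6) has $O(n^2)$ terms with $|z_j|\le e^{Cn}$ on the full region, and $O(n)$ terms with $|z_j|\le Cn$ on a cut region.

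*Step 3: scale dependence.* At LO, between thresholds, $E$ equals $e^{t\gamma_0(z)}$ times a matrix independent of $t$. The one-loop matrix $\gamma_0$ splits into scalars and a $2\times2$ singlet block. Because $C_A\ne C_F$, the singlet eigenvalues differ by an amount of order $\ln|z_j|$, and their projectors are bounded for large $n$. Each term of Eq. (6) is therefore a combination of $O(1)$ functions $e^{z_j\xi+\lambda t}$ with $\lambda=O(\ln|z_j|)$. In real form it takes $O(1)$ nodes of the kind allowed in $\mathcal T_S$.

Beyond LO, replace $E(z_j,\ell)$ between thresholds by its Chebyshev truncation in $\ell$. By Eq. (5), $E$ is bounded by $e^{Cn}$ in a fixed ellipse. Degree $O(n)$ therefore keeps the total error below $e^{-n}$. In Horner form each term takes $O(n)$ nodes.

Define $G_n$ by inserting the resulting $\varphi$ for $f$ in Eq. (3). It is quadratic in $\theta$ and has the stated size and error. All its constants are at most $e^{Cn}$ in modulus, and so are its derivatives with respect to those constants and to $b$. This proves the rounding claim. ∎

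### Proof of Theorem 2

Take $F_{\max}=1+\sup_{\mathcal F}\sup_DF$. Choose $n=\lceil C\ln N\rceil$ so that the error in Theorem 1 is at most $N^{-1/2}$.

The rounded exponents take $e^{O(n)}$ values. For each of them, $\theta\mapsto G_n$ is a quadratic map on $\mathbb R^{O(n)}$. Eq. (2) gives $V=O(n)$. Lemma 1 then gives risk $O(\ln N/N)$, using $O(e^V\ln N)=N^{O(1)}$ loss evaluations.

For generic trees, let $S$ be a large multiple of the node count in Table 1. On a cut region the approximating formula lies in $\mathcal T_S$, so Lemma 3 gives $V=O(S\ln S)$. On the full region, use all trees over $+,\times,\exp,\cos,\sin$ with at most $S$ nodes and $O(n)$-digit constants. There are $e^{O(Sn)}$ of them, so $V=O(Sn)$. Lemma 1 gives the last column of the table.

Finally, symmetrise $g_J$ under $\xi_1\leftrightarrow\xi_2$, take its positive part, and set it to zero outside $D$. None of these operations increases its distance from $F$. ∎

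### Proof of Theorem 3

*Step 1: isospin perturbations.* In the input of $F_0$, add to $f_u,f_{\bar u}$ and subtract from $f_d,f_{\bar d}$ the function

$$
\delta_a(\xi)=\xi^mT_a(\xi),\qquad T_a(\xi)=\sum_{j=\nu+1}^{2\nu}a_j\cos\omega_j\xi,\qquad \omega_j=\frac{2\pi j}{w}.
$$

Here $a\in\mathbb R^\nu$ and $\nu$ is large. The integer $m\ge B+1$ and the period $w\le1$ are constants fixed below. Put $\Omega=2\pi\nu/w$. The mean square of $T_a$ over a period is $|a|^2/2$.

This perturbation is a non-singlet, so it evolves with a scalar factor $E_3(z,\ell)$ into a function $\Delta_a(\xi,\ell)$. Suppressing $\ell$, Eq. (3) becomes

$$
F_a=F_0+L_a+\tfrac{10}9\Delta_a(\xi_1)\Delta_a(\xi_2),\qquad L_a=\Delta_a(\xi_1)W(\xi_2)+W(\xi_1)\Delta_a(\xi_2). \tag{8}
$$

*Step 2: three estimates.* For small $\ell$, put $\widetilde\Delta_a=\Delta_a/E_3(\Omega,\ell)$. We claim that

$$
|\Delta_a(\xi,\ell)|\le C\sqrt\nu\,|a|\,\xi^m, \tag{9}
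$$

$$
\int_0^U\Delta_a(\xi,\ell)^2\,\xi^{-B}d\xi\le C|a|^2\,\Omega^{-c\ell}, \tag{10}
$$

$$
\|\partial_\ell\widetilde\Delta_a(\cdot,\ell)\|_{L^2(0,U)}\le C|a|\qquad(\ell\text{ small}), \tag{11}
$$

with constants independent of $w$ and $\nu$. All three use

$$
\hat\delta_a(z)=\frac{m!}2\sum_{j,\pm}a_j\,(z\pm i\omega_j)^{-m-1}.
$$

Inverting along $\operatorname{Re}z=z_0+1/\xi$ and using Eq. (5) gives Eq. (9). Also, the part of any vertical line with $|z|<\Omega/2$ contributes at most $C|a|^2\Omega^{-2m}$ to $\int|\hat\delta_a|^2$.

For Eq. (10), let $0<\rho\le U$. Plancherel's theorem on $\operatorname{Re}z=z_0+1/\rho$ gives

$$
\int_0^\rho\Delta_a^2\,d\xi\le C\int|E_3\hat\delta_a|^2|dz|,\qquad \int|\hat\delta_a|^2|dz|\le C\rho^{2m}|a|^2 .
$$

Where $|z|\ge\Omega/2$, we have $|E_3|^2\le C\Omega^{-c\ell}$. The rest of the line is non-empty only if $\rho>1/\Omega$, and then contributes at most $C|a|^2\rho^{2m-1}/\Omega$. Since $\ell\le U$, the total is at most $C|a|^2\rho^{2m-1}\Omega^{-c\ell}$. Summing over dyadic values of $\rho$ proves Eq. (10), because $2m-1>B$.

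Below the first threshold,

$$
\frac{E_3(z,\ell)}{E_3(\Omega,\ell)}=\exp\int_0^\ell\big[-A_q\ln(z/\Omega)+O(1)\big]d\ell' .
$$

As long as $\int_0^\ell A_q\le1/2$, the $\ell$-derivative of this ratio is at most $C(|z|/\Omega+\Omega/|z|)$. On $\operatorname{Re}z=z_0$, the $L^2$ norm of $z\hat\delta_a$ is at most $C\Omega|a|$, since $z\hat\delta_a$ is the transform of $\delta_a'$. The $L^2$ norm of $\Omega\hat\delta_a/z$ is at most $C|a|$, by splitting at $|z|=\Omega/2$. This proves Eq. (11). In this range of $\ell$ we also have $E_3(\Omega,\ell)\ge c\,\Omega^{-C\ell}$.

*Step 3: distances.* Assumption P gives $F_0\ge c\,\xi_1^B|W(\xi_2)|$, its mirror image, and $F_0\ge c(\xi_1\xi_2)^B$. Integrating Eq. (10) over $\ell$ yields

$$
\int_DL_a^2/F_0\le C|a|^2/\ln\Omega .
$$

For a bound in the other direction, note that $W(\cdot,0)$ is analytic on $(0,U)$. It is therefore non-zero at some point of $(\xi_*,U/2)$. Choose an interval $I$ and $d>0$ such that the points with $\xi_1\in I$ and $0\le\ell\le d$ lie in $D$ and satisfy $|W(\xi_2,\ell)|\ge c$ and $\max\xi_2<\min\xi_1$.

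For $w\le|I|$, the integral of $T_a^2$ over any interval of length $|I|$ lies between $|I||a|^2/4$ and $|I||a|^2$. Fix $m$ so large that the first term dominates in

$$
\delta_a(\xi_1)W(\xi_2)+W(\xi_1)\delta_a(\xi_2).
$$

At each $\ell\le d$, this sum then has norm at least $c|a|$ in $L^2(I)$. By Eq. (11), replacing $\delta_a$ by $\widetilde\Delta_a$ changes it by at most $Cd|a|$. After decreasing $d$, we obtain

$$
\|L_a\|^2\ge c|a|^2\int_0^d\Omega^{-C\ell}d\ell\ge c|a|^2/\ln\Omega .
$$

Set $w=d/2$, with $d$ also small enough for Step 5. Restrict to $|a|\le e^{-C_1\nu}$ with $C_1$ large. Then $\delta_a$ is an admissible $R$-th term in Eq. (4), with exponent $1$. By Eq. (9), $F_a\ge F_0/2$, so $F_a\in\mathcal F$. Eq. (9) also shows that the quadratic terms of $F_a$ and $F_{a'}$ differ by at most $C\nu e^{-C_1\nu}|a-a'|F_0$. Hence

$$
\|F_a-F_{a'}\|^2\ge\frac{c\,|a-a'|^2}{\ln\Omega},\qquad \int_D\frac{(F_a-F_0)^2}{F_0}\le\frac{C|a|^2}{\ln\Omega}. \tag{12}
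$$

*Step 4: part (a).* Take $\nu=\lfloor\kappa\ln N\rfloor$ with $C_1\kappa\le1/4$. The Varshamov–Gilbert bound gives at least $2^{\nu/8}$ binary vectors at mutual Hamming distances at least $\nu/8$. Multiply them by $(\kappa'\ln\Omega/N)^{1/2}$, with $\kappa'$ a small constant. The resulting vectors $a$ are admissible.

By Eq. (12), the functions $F_a$ have mutual squared distances at least $c\kappa'\nu/N$. The Kullback–Leibler divergence of each event distribution from that of $F_0$ is at most

$$
N\int_D(F_a-F_0)^2/F_0\le C\kappa'\nu .
$$

For small $\kappa'$, Fano's inequality [20] shows that every rule for identifying $a$ errs with probability at least $c$ for some $a$. The worst-case risk is therefore at least $c\nu/N$.

*Step 5: part (b).* Linear estimators cannot exploit the non-convexity of a class [21]. Here this forces them to reproduce the span of all the quadratic terms in Eq. (8).

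Let $\delta_j$ and $\Delta_j$ correspond to unit vectors $a$. For a symmetric matrix $X$ with Frobenius norm $|X|$, put

$$
g_X=\sum_{j,k}X_{jk}\,\Delta_j(\xi_1,\ell)\,\Delta_k(\xi_2,\ell).
$$

The strip $D\cap\{\ell\le d\}$ contains at least $c/d$ disjoint squares of side $w$, and $\xi_1,\xi_2\ge\xi_*>0$ on them. By orthogonality of the cosines on each square, $\sum X_{jk}\delta_j(\xi_1)\delta_k(\xi_2)$ has norm at least $c\sqrt d\,|X|$ on the strip.

By Eq. (11), the maps $a\mapsto\widetilde\Delta_a$ and $a\mapsto\partial_\ell\widetilde\Delta_a$ are bounded into $L^2(0,U)$, and so their tensor products are bounded into $L^2((0,U)^2)$. Integrate the $\ell$-derivative of $\sum X_{jk}\widetilde\Delta_j\widetilde\Delta_k$ and apply Minkowski's inequality. Replacing $\delta$ by $\widetilde\Delta$ then changes the norm on the strip by at most $Cd|X|$. Neither constant depends on $d$, so for small $d$,

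$$
\|g_X\|\ge c\,\Omega^{-C}|X|. \tag{13}
$$

Let a linear estimator have worst-case risk $\epsilon^2$, and let $\mathcal K$ be the integral operator with kernel $K$. We may assume $\epsilon\le N^{-1/4}$, since otherwise there is nothing to prove. The bias satisfies $\|k_0+(\mathcal K-1)F_a\|\le\epsilon$ for every admissible $a$. Moreover,

$$
F_{a+a'}-F_{a-a'}-F_{-a+a'}+F_{-a-a'}=\tfrac{40}9\big[\Delta_a(\xi_1)\Delta_{a'}(\xi_2)+\Delta_{a'}(\xi_1)\Delta_a(\xi_2)\big].
$$

Taking $a$ and $a'$ along coordinate axes, with length $e^{-C_1\nu}/2$, gives $\|(\mathcal K-1)g_X\|\le e^{C\nu}\epsilon|X|$.

For $\nu=\lfloor\kappa\ln N\rfloor$ with $\kappa$ small, Eq. (13) now gives $\|\mathcal Kg_X\|\ge\|g_X\|/2$. This holds on a space of dimension $\nu(\nu+1)/2$, so the Hilbert–Schmidt norm satisfies $\|\mathcal K\|_{\rm HS}^2\ge\nu^2/8$. The variance at $F_0$ is therefore

$$
\frac1N\int_D\|K(\cdot\,;\xi')\|^2F_0(\xi')\,d^2\xi'\ \ge\ \frac{\inf_DF_0}{N}\cdot\frac{\nu^2}8\ \ge\ c\,\frac{\ln^2N}N .
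$$

*Step 6: part (c).* Take $\nu=\lfloor\kappa\ln(1/\varepsilon)\rfloor$ with $C_1\kappa\le1/4$. By a volume comparison, the admissible ball $|a|\le\varepsilon^{1/4}$ contains at least $\varepsilon^{-\nu/2}$ points at mutual distances at least $\varepsilon^{3/4}$. For small $\varepsilon$, Eq. (12) puts their structure functions more than $2\varepsilon$ apart, so each needs a different formula. There are only $\exp[O(S\ln(1/\varepsilon))]$ formulas with at most $S$ nodes. Hence $S\ge c\nu$. ∎

## 5 Conclusion

Refs. [1,3] observed, in one simulation, that a regressed formula describes the Drell–Yan SF slightly better than a histogram. We have shown that closed formulas reach risk $O(\ln N/N)$ on the whole physical region above the input scale, with evolution through NNLO. Under Assumption P this rate is optimal, and on a cut region no linear smoother attains it. At LO on a cut region, generic SR comes within a factor $\ln\ln N$ of the optimum, and the formula size $\Theta(\ln(1/\varepsilon))$ is sharp.

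The results are asymptotic and their constants are not optimised. We have run no simulations and claim no value of $R^2$ at $10^5$ events. The guarantees concern the search of Sect. 2, whose precomputed candidate sets can be very large, and do not cover the heuristics of PySR. It remains open whether the last three node counts in Table 1 are optimal, and whether similar bounds hold with higher-order hard scattering or for the angular coefficients of [3].
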